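\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[Fixed points of random quotients by plain words]
{A short proof of the fixed-point property of random quotients by plain words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izeki showed that a group presented by random plain words of a suitable density
has, with high probability, the fixed-point property for all $\cat$ spaces with
bounded singularities. We give a short proof, based on one sampling inequality
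for the relations and on the variance inequality for barycenters. It needs no
tangent cones, gradient flows or counting of walks in random graphs, and it
applies to a wider range of densities.
\end{abstract}

\maketitle

\section{Introduction}

A group is said to have the \emph{fixed-point property} $F(Y)$ for a metric
space $Y$ if each of its isometric actions on $Y$ fixes a point. For a finitely
generated group, having this property for Hilbert spaces is the same as having
Kazhdan's Property (T). Random groups are a rich source of examples. Property (T)
was established for the triangle model by \.Zuk \cite{Zuk} (see also \cite{KK})
and for the graph model by Gromov and Silberman \cite{Gromov,Silberman}. These
results were extended to nonlinear spaces in \cite{IKN1,IKN2,NS,FT}. For reduced
words, Oppenheim \cite{Oppenheim} has recently proved Property (T), and
fixed-point properties for many Banach spaces, at all densities above $1/4$. The
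subject of this paper is the theorem of Izeki \cite{Izeki} on plain words, which
covers singular $\cat$ spaces as well. Our aim is to prove it by a short and
elementary argument.

Fix a natural number $m$ and a real number $c>1$, and put
$S=\{s_1^{\pm1},\dots,s_m^{\pm1}\}$. Let $W_j$ be the set of all $(2m)^j$ words
of length $j$ in $S$, whether reduced or not. For $0<d<1$, the model is
\[
 P(m,\eta,d)=\{P=(S,R)\mid R\subset W_\eta,\
 c^{-1}(2m)^{d\eta}\le \#R\le c(2m)^{d\eta}\},
\]
and $\Gamma_P$ is the group presented by $P$. A statement holds \emph{with high
probability} if the proportion of $P\in P(m,\eta,d)$ satisfying it tends to $1$
as $\eta\to\infty$. For Hilbert spaces the result reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{Izeki}}]\label{thm:Hilbert}
If $1/3<d<1-\frac12\log_{2m}(8m-4)$, then with high probability $\Gamma_P$ is
infinite and has $F(\mathcal H)$ for every Hilbert space $\mathcal H$.
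\end{Theorem}

The general statement involves the invariant of Izeki and Nayatani \cite{IN}.
Let $(Y,d_Y)$ be a $\cat$ space, always assumed complete. Let $\mu$ be a finitely
supported probability measure on $Y$, with barycenter $\overline\mu$ (see
\S\ref{sec:energy}). Call a map $\varphi$ from $\supp\mu$ to a Hilbert space
\emph{admissible} if it is $1$-Lipschitz and
$|\varphi(x)|=d_Y(\overline\mu,x)$ for every $x\in\supp\mu$. Set
\[
 \delta(\mu)=\inf_{\varphi\text{ admissible}}
 \frac{\left|\int\varphi\,d\mu\right|^2}{\int|\varphi|^2\,d\mu},
 \qquad \delta(Y)=\sup_\mu\delta(\mu),
\]
with $\delta(\mu)=0$ for a Dirac measure. We write $\mathcal Y_\delta$ for the
class of $\cat$ spaces with $\delta(Y)\le\delta$. Hilbert spaces lie in
$\mathcal Y_0$, as the map $\varphi(x)=x-\overline\mu$ shows.

\begin{Theorem}\label{thm:main}
Let $0\le\delta<1$, and let $k$ be an integer with $k>\frac1{2(1-\delta)}$. If
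\[
 \frac{k}{2k+1}<d<1-\frac12\log_{2m}(8m-4),
\]
then with high probability $\Gamma_P$ is infinite and has $F(Y)$ for all
$Y\in\mathcal Y_\delta$.
\end{Theorem}

This is \cite[Theorem 1.2]{Izeki}, except that the hypothesis there is the
stronger one $k>1/(1-\delta)$. Thanks to the factor $2$,
Theorem~\ref{thm:Hilbert} is now the special case $\delta=0$, $k=1$. For $\cat$
cube complexes, which lie in $\mathcal Y_{1/2}$ by \cite{FT}, the lower bound on
$d$ drops from $3/7$ to $2/5$.

That $\Gamma_P$ is infinite is a theorem of Ollivier \cite{Ollivier}. It is
quoted in \cite{Izeki}, and we quote it too (Theorem~\ref{thm:Ollivier}). The
fixed-point property is proved here in full, and no result of \cite{Izeki} is
used.

The proof in \cite{Izeki} has three parts. The spectral gap of a random graph is
estimated by the trace method. Rayleigh quotients on that graph are compared with
ratios of energies. A fixed point is then obtained from energy estimates in
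tangent cones and a gradient flow. We keep Izeki's cutting of each relation into
three blocks, and the idea, going back to Gromov \cite{Gromov}, that slow growth
of energy along a random walk forces a fixed point. The first two parts are
replaced by one sampling inequality. The third is replaced by an iteration of
barycenters. The point is to measure energy between \emph{two} orbits. Along the
iteration, the resulting Poincar\'e inequality becomes directly a recursion
$E_{i+k}\le\theta E_i$ with $\theta<1$, and there are no error terms to estimate.

The tools are known. Barycenters are iterated to find fixed points in
\cite{Silberman,NS}, by means of different estimates. Adding up variance
inequalities along successive barycenters is the method of nonlinear martingales
\cite{Sturm1,MN}. The invariant $\delta$ enters as in
\cite[Proposition 6.3]{IN}. Sampling inequalities of the kind we need are
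familiar in approximation theory \cite{Rudelson,CDL,DKT}, and we prove ours by
the method of Ahlswede and Winter \cite{AW}.

In \S\ref{sec:space} we attach a space of functions to the three blocks and state
the sampling inequality, Proposition~\ref{prop:sample}. The fixed-point criterion
occupies \S\ref{sec:energy}. The two theorems are deduced in \S\ref{sec:proof},
and the probabilistic statements used there are proved in \S\ref{sec:prob}.
Quotients of arbitrary finitely generated groups are treated in
\S\ref{sec:quotients}.

\section{A space of functions on the relations}\label{sec:space}

Fix a natural number $k$. For $\eta\ge 2k+1$, let $l$ be the largest \emph{odd}
integer not exceeding $\eta/(2k+1)$, and put $n=kl$ and $n'=\eta-(k+1)l$. Since
$\eta/(2k+1)-2<l\le\eta/(2k+1)$, we have
\begin{equation}\label{eq:lengths}
 l\le kl=n\le n'\le\frac{k}{2k+1}\,\eta+2k+2 .
\end{equation}
Every $w\in W_\eta$ can be written uniquely as
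\[
 w=a\,u\,b^{-1},\qquad a\in W_n,\quad u\in W_l,\quad b\in W_{n'},
\]
where $b^{-1}$ is the formal inverse of $b$. This identifies $W_\eta$ with
$W_n\times W_l\times W_{n'}$. Let $\mathcal F$ be the vector space of real
functions on $W_\eta$ of the form
\[
 h(w)=h_1(a)+h_2(u)+h_3(b).
\]

We write $\E_{x\in X}$, or $\E_X$, for the average over a finite set $X$. For
$0<\varepsilon<1$, a nonempty subset $R_0\subset W_\eta$ is called an
\emph{$\varepsilon$-sample} if
\begin{equation}\label{eq:sample}
 (1-\varepsilon)\,\E_{W_\eta}h^2\le\E_{R_0}h^2\le(1+\varepsilon)\,\E_{W_\eta}h^2
 \qquad\text{for all }h\in\mathcal F .
\end{equation}
The following proposition will be proved in \S\ref{sec:prob}. The condition on
$d$ ensures that there are exponentially more relations than $\dim\mathcal F$.

\begin{Proposition}\label{prop:sample}
Let $k/(2k+1)<d<1$ and $0<\varepsilon<1$. Then with high probability $R$ contains
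an $\varepsilon$-sample.
\end{Proposition}

\section{Barycenters and fixed points}\label{sec:energy}

A nonempty complete geodesic space $Y$ is a $\cat$ space if and only if
\begin{equation}\label{eq:cat}
 d_Y(x,y_t)^2\le(1-t)\,d_Y(x,y_0)^2+t\,d_Y(x,y_1)^2-t(1-t)\,d_Y(y_0,y_1)^2
\end{equation}
for every $x\in Y$ and every constant speed geodesic $(y_t)_{0\le t\le1}$. This
form of the definition and the next lemma are standard; see \cite{Sturm2}.

\begin{Lemma}[Variance inequality]\label{lem:variance}
Let $\mu$ be a finitely supported probability measure on a $\cat$ space $Y$. The
function $G(y)=\int d_Y(y,x)^2\,d\mu(x)$ has a unique minimum point
$\overline\mu$, called the barycenter of $\mu$, and
\[
 G(y)\ge d_Y(y,\overline\mu)^2+G(\overline\mu)\qquad\text{for all }y\in Y.
\]
\end{Lemma}

\begin{proof}
Integrating \eqref{eq:cat} gives
$G(y_t)\le(1-t)G(y_0)+tG(y_1)-t(1-t)d_Y(y_0,y_1)^2$. With $t=1/2$, this shows
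that every minimizing sequence is Cauchy, so $\overline\mu$ exists and is unique.
Now take $y_0=\overline\mu$ and $y_1=y$, use $G(y_t)\ge G(\overline\mu)$, divide
by $t$, and let $t\to0$.
\end{proof}

The bound on $\delta(Y)$ is used only through the following lemma.

\begin{Lemma}\label{lem:delta}
Let $Y\in\mathcal Y_\delta$, and let $x,x'$ be independent random points of $Y$
taking finitely many values. Then there are a point $z\in Y$ and a $1$-Lipschitz
map $\varphi$ from the set of these values to a Euclidean space such that
\[
 \E|\varphi(x)-\varphi(x')|^2\ge
 (1-\delta)\bigl(\E\,d_Y(z,x)^2+\E\,d_Y(z,x')^2\bigr).
\]
\end{Lemma}

\begin{proof}
Let $\mu$ be the average of the laws of $x$ and $x'$, and let $z=\overline\mu$.
In the definition of $\delta(\mu)$ it suffices to consider maps into
$\R^{\#\supp\mu}$, so the infimum is attained by compactness. Thus some
admissible $\varphi$ satisfies
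$|\int\varphi\,d\mu|^2\le\delta\int|\varphi|^2d\mu$. Put $\alpha=\E\varphi(x)$,
$\beta=\E\varphi(x')$ and
\[
 \Sigma=\E\,d_Y(z,x)^2+\E\,d_Y(z,x')^2
 =\E|\varphi(x)|^2+\E|\varphi(x')|^2=2\int|\varphi|^2d\mu .
\]
Then $2\langle\alpha,\beta\rangle\le2\left|\frac{\alpha+\beta}2\right|^2
=2\left|\int\varphi\,d\mu\right|^2\le\delta\Sigma$. By independence,
$\E|\varphi(x)-\varphi(x')|^2=\Sigma-2\langle\alpha,\beta\rangle
\ge(1-\delta)\Sigma$.
\end{proof}

When a group generated by $S$ acts on $Y$, we write $wp$ for the image of
$p\in Y$ under the element represented by the word $w$. Our criterion for a fixed
point is the following.

\begin{Theorem}\label{thm:criterion}
Let a group generated by $S$ act isometrically on a $\cat$ space $Y$. Let
$k,l,n,n'$ be natural numbers with $l$ odd and $n,n'\ge kl$, and let
$\kappa>1/(2k)$. Suppose that for all $p,q\in Y$ there is $z\in Y$ with
\begin{equation}\label{eq:poincare}
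 \E_{u\in W_l}d_Y(p,uq)^2\ge\kappa
 \bigl(\E_{a\in W_n}d_Y(z,ap)^2+\E_{b\in W_{n'}}d_Y(z,bq)^2\bigr).
\end{equation}
Then the action has a fixed point.
\end{Theorem}

\begin{proof}
Throughout, $u$ is uniformly distributed in $W_l$. Start from any $p_0\in Y$, let
$p_{i+1}$ be the barycenter of the law of $up_i$, and put
\[
 E_i=\E_u\,d_Y(p_{i+1},up_i)^2 .
\]
Lemma~\ref{lem:variance} says that
\begin{equation}\label{eq:step}
 \E_u\,d_Y(y,up_i)^2\ge d_Y(y,p_{i+1})^2+E_i\qquad\text{for all }y\in Y .
\end{equation}
We use this in two ways.

First, $u^{-1}$ has the same law as $u$, so $E_i=\E_u\,d_Y(p_i,up_{i+1})^2$.
Hence \eqref{eq:step}, with $i+1$ in place of $i$ and with $y=p_i$, gives
\begin{equation}\label{eq:monotone}
 E_i\ge d_Y(p_i,p_{i+2})^2+E_{i+1}.
\end{equation}
In particular the sequence $(E_i)$ is nonincreasing.

Second, let $z\in Y$ and $j\ge l$. Write a word of length $j$ as $vu$ with
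$v\in W_{j-l}$. Applying \eqref{eq:step} to $y=v^{-1}z$ and averaging over $v$,
we get
\[
 \E_{w\in W_j}d_Y(z,wp_i)^2\ge\E_{v\in W_{j-l}}d_Y(z,vp_{i+1})^2+E_i .
\]
If $j\ge kl$, this step can be taken $k$ times, and therefore
\begin{equation}\label{eq:growth}
 \E_{w\in W_j}d_Y(z,wp_i)^2\ge E_i+\dots+E_{i+k-1}\ge kE_{i+k-1}.
\end{equation}

Now take $p=p_{i+1}$ and $q=p_i$ in \eqref{eq:poincare}. The left-hand side is
$E_i$, and \eqref{eq:growth} applies to both terms on the right. Thus
\[
 E_i\ge\kappa\,(kE_{i+k}+kE_{i+k-1})\ge2k\kappa\,E_{i+k}.
\]
Since $2k\kappa>1$, the sequence $(E_i)$ decays exponentially. By
\eqref{eq:monotone}, $\sum_i d_Y(p_i,p_{i+2})\le\sum_i\sqrt{E_i}<\infty$. So
$p_{2i}$ converges to a point $p$, and $p_{2i+1}$ converges to a point $p'$.
Moreover $\E_u\,d_Y(p',up)^2=\lim E_{2i}=0$, that is, $up=p'$ for all $u\in W_l$.
As $l$ is odd, each $s\in S$ is represented by the word
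$s(ss^{-1})^{(l-1)/2}\in W_l$. Hence $sp=p'$ and $s^{-1}p=p'$, so $s$ preserves
the set $\{p,p'\}$. The midpoint of $p$ and $p'$ is therefore a fixed point.
\end{proof}

\section{Proofs of Theorems \ref{thm:Hilbert} and \ref{thm:main}}
\label{sec:proof}

It is enough to prove Theorem~\ref{thm:main}. Since $2k(1-\delta)>1$, we can
choose $0<\varepsilon<1$ so that
\[
 \kappa=\frac{1-\varepsilon}{1+\varepsilon}\,(1-\delta)>\frac1{2k}.
\]
Take $l,n,n'$ as in \S\ref{sec:space}. By Proposition~\ref{prop:sample}, with
high probability $R$ contains an $\varepsilon$-sample $R_0$. We show that in this
case $\Gamma_P$ has $F(Y)$ for every $Y\in\mathcal Y_\delta$.

Let $\Gamma_P$ act isometrically on $Y$, and let $p,q\in Y$. For $w=aub^{-1}$
uniformly distributed in $W_\eta$, the points $ap$ and $bq$ are independent. Let
$z$ and $\varphi$ be given by Lemma~\ref{lem:delta} for these two random points.
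If $w\in R_0$, then $au=b$ in $\Gamma_P$, and so
\[
 d_Y(p,uq)=d_Y(ap,bq)\ge|\varphi(ap)-\varphi(bq)| .
\]
The function $w\mapsto d_Y(p,uq)$ belongs to $\mathcal F$, and so does each
coordinate of $w\mapsto\varphi(ap)-\varphi(bq)$. Applying \eqref{eq:sample} to
these functions, and then Lemma~\ref{lem:delta}, we obtain
\begin{align*}
 (1+\varepsilon)\,\E_{W_\eta}d_Y(p,uq)^2
 &\ge\E_{R_0}d_Y(p,uq)^2\\
 &\ge\E_{R_0}|\varphi(ap)-\varphi(bq)|^2\\
 &\ge(1-\varepsilon)\,\E_{W_\eta}|\varphi(ap)-\varphi(bq)|^2\\
 &\ge(1-\varepsilon)(1-\delta)
 \bigl(\E_{W_\eta}d_Y(z,ap)^2+\E_{W_\eta}d_Y(z,bq)^2\bigr).
\end{align*}
This is \eqref{eq:poincare}, and Theorem~\ref{thm:criterion} provides a fixed
point.

For infiniteness we use the free group case of Ollivier's theorem.

\begin{Theorem}[{\cite[Theorem 4 and \S1.2]{Ollivier}}]\label{thm:Ollivier}
Let $0<d'<1-\frac12\log_{2m}(8m-4)$. The quotient of the free group on
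$s_1,\dots,s_m$ by $\lfloor(2m)^{d'\eta}\rfloor$ independent uniformly
distributed words in $W_\eta$ is non-elementary hyperbolic, and in particular
infinite, with probability tending to $1$ as $\eta\to\infty$.
\end{Theorem}

Choose such a $d'$ with $d'>d$. Note that $d'<1/2$, because $8m-4>2m$. By
Lemma~\ref{lem:models} below, with high probability $R$ is contained in a set of
relations which presents an infinite group. That group is a quotient of
$\Gamma_P$, so $\Gamma_P$ is infinite. \qed

\section{Proof of Proposition \ref{prop:sample}}\label{sec:prob}

\subsection{A Chernoff bound for projections}

The next lemma and its proof are a special case of the method of \cite{AW}. We
use the Golden--Thompson inequality \cite{Golden,Thompson}, which states that
$\tr e^{A+B}\le\tr(e^Ae^B)$ for real symmetric matrices $A$ and $B$.

\begin{Lemma}\label{lem:chernoff}
Let $\Pi_1,\dots,\Pi_N$ be independent random orthogonal projections of rank one
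on a Euclidean space of dimension $D$, with $\E\Pi_i=I/D$. For
$0<\varepsilon<1$,
\[
 \mathbb P\left(\Bigl\|\frac DN\sum_{i=1}^N\Pi_i-I\Bigr\|>\varepsilon\right)
 \le2D\exp\left(-\frac{\varepsilon^2N}{4D}\right).
\]
\end{Lemma}

\begin{proof}
For a rank one orthogonal projection $\Pi$ and $t\in\R$ we have
$e^{t\Pi}=I+(e^t-1)\Pi$. Hence, for symmetric $A$,
\begin{equation}\label{eq:GT}
 \tr e^{A+t\Pi}\le\tr e^A+(e^t-1)\tr(e^A\Pi).
\end{equation}
For fixed $A$ it follows that
$\E\tr e^{A+t\Pi_i}\le\bigl(1+\frac{e^t-1}D\bigr)\tr e^A$. Put $\lambda=N/D$ and
$X=\sum_i\Pi_i-\lambda I$. Integrating out the $\Pi_i$ one at a time, we find for
$|t|\le1$ that
\[
 \E\tr e^{tX}\le De^{-t\lambda}\Bigl(1+\frac{e^t-1}D\Bigr)^N
 \le De^{\lambda(e^t-1-t)}\le De^{\lambda t^2}.
\]
Take $t=\varepsilon/2$. If $\|X\|>\varepsilon\lambda$, then
$\tr e^{tX}+\tr e^{-tX}>e^{\lambda\varepsilon^2/2}$. By Markov's inequality, this
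has probability at most $2De^{-\lambda\varepsilon^2/4}$.
\end{proof}

\begin{Remark}
One can also check \eqref{eq:GT} without the Golden--Thompson inequality. Let
$\Pi$ project onto the unit vector $\xi$. Put $A_s=A+s\Pi$ and
$g(s)=\frac{d}{ds}\tr e^{A_s}=\langle e^{A_s}\xi,\xi\rangle$. Duhamel's formula
and Jensen's inequality give
\[
 g'(s)=\int_0^1\langle e^{\tau A_s}\xi,\xi\rangle
 \langle e^{(1-\tau)A_s}\xi,\xi\rangle\,d\tau
 \le\int_0^1g(s)^\tau g(s)^{1-\tau}d\tau=g(s).
\]
So $e^{-s}g(s)$ is nonincreasing, and $\int_0^tg(s)\,ds\le(e^t-1)g(0)$ for $t$ of
either sign. This is \eqref{eq:GT}.
\end{Remark}

\subsection{Comparison with independent words}

\begin{Lemma}\label{lem:models}
Let $0<d'<1/2$ and $N=\lfloor(2m)^{d'\eta}\rfloor$. Suppose that a tuple of $N$
independent uniformly distributed words in $W_\eta$ has a property $\mathcal Q$
with probability tending to $1$. Then, with high probability in $P(m,\eta,d)$,
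there is an $N$-tuple of distinct words with property $\mathcal Q$ whose set of
entries is contained in $R$ if $d'<d$, and contains $R$ if $d'>d$.
\end{Lemma}

\begin{proof}
Let $w_1,w_2,\dots$ be a uniformly random enumeration of $W_\eta$, and let $M$ be
an independent random integer with the law of $\#R$. Then $\{w_1,\dots,w_M\}$ has
the law of $R$. The tuple $(w_1,\dots,w_N)$ has the law of $N$ independent words
conditioned on being distinct. This condition fails with probability at most
$N^2(2m)^{-\eta}\to0$, so $(w_1,\dots,w_N)$ has $\mathcal Q$ with probability
tending to $1$. For large $\eta$ we always have $N\le M$ if $d'<d$, and $N\ge M$
if $d'>d$.
\end{proof}

\subsection{End of the proof}

Give $\mathcal F$ the inner product $\langle g,h\rangle=\E_{W_\eta}gh$, and let
$f_1,\dots,f_D$ be an orthonormal basis. For $w\in W_\eta$ put
$K_w=\sum_jf_j(w)f_j$, so that $\langle K_w,h\rangle=h(w)$ for all
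$h\in\mathcal F$. The permutations of the three factors $W_n$, $W_l$, $W_{n'}$,
each within itself, preserve $\mathcal F$ and its inner product, and they act
transitively on $W_\eta$. Hence $|K_w|=\max_{|h|=1}h(w)$ does not depend on $w$.
Since $\E_{W_\eta}|K_w|^2=\sum_j|f_j|^2=D$, we get $|K_w|^2=D$. The orthogonal
projection $\Pi_w$ onto $\R K_w$ therefore satisfies
\begin{equation}\label{eq:projection}
 \langle\Pi_wh,h\rangle=h(w)^2/D\quad(h\in\mathcal F),
 \qquad\text{and so}\qquad\E_{w\in W_\eta}\Pi_w=I/D .
\end{equation}

Choose $d'$ with $k/(2k+1)<d'<\min\{d,1/2\}$, and let $w_1,\dots,w_N$ be
independent uniformly distributed words, where $N=\lfloor(2m)^{d'\eta}\rfloor$.
By \eqref{eq:lengths},
\[
 D\le3(2m)^{n'}\le3(2m)^{2k+2}(2m)^{k\eta/(2k+1)} .
\]
Thus $N/D$ grows exponentially in $\eta$, while $\log D=O(\eta)$. By
Lemma~\ref{lem:chernoff}, we have
$\|\frac DN\sum_i\Pi_{w_i}-I\|\le\varepsilon$ with probability tending to $1$. In
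view of \eqref{eq:projection}, this means that
\[
 \Bigl|\frac1N\sum_{i=1}^Nh(w_i)^2-\E_{W_\eta}h^2\Bigr|
 \le\varepsilon\,\E_{W_\eta}h^2\qquad\text{for all }h\in\mathcal F .
\]
By Lemma~\ref{lem:models}, with high probability $R$ contains $N$ distinct words
with this property, and they form an $\varepsilon$-sample. \qed

\section{Random quotients}\label{sec:quotients}

The upper bound on $d$ was needed only for infiniteness. Also, the property
$F(Y)$ passes to quotients. If $\Gamma$ is any group generated by $S$, and
$\overline R$ is the normal closure of $R$ in $\Gamma$, then
$\Gamma/\overline R$ is a quotient of $\Gamma_P$. We therefore obtain the
following statement, which contains \cite[Theorems 7.1 and 7.2]{Izeki}.

\begin{Theorem}
Let $0\le\delta<1$, let $k$ be an integer with $k>\frac1{2(1-\delta)}$, and let
$k/(2k+1)<d<1$. With high probability, for every group $\Gamma$ generated by $S$,
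the quotient $\Gamma/\overline R$ has $F(Y)$ for all $Y\in\mathcal Y_\delta$. In
particular, when $d>1/3$ this holds for all $\cat$ spaces in
$\mathcal Y_\delta$ for any fixed $\delta<1/2$, and hence for all Hilbert spaces.
\end{Theorem}

\end{document}
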